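\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{The Lattices of K3 Double Planes Branched in Six Lines,\\ without Elliptic Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lombardo, Peters and Sch\"utt used elliptic fibrations to determine the N\'eron--Severi and transcendental lattices of double planes branched in six lines, both generically and along four divisors of the moduli space. We give a short proof of their results. Its geometric input is Hilbert's Theorem~90 and one index count. It needs neither elliptic fibrations nor Nikulin's theory of involutions on K3 surfaces.
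\end{abstract}

\section*{Introduction}

Six lines in $\PP^2$ are in \emph{good position} if no three are concurrent. The minimal resolution $X$ of the double plane branched in such lines is a K3 surface. The periods of this four-dimensional family were studied by Matsumoto, Sasaki and Yoshida \cite{MSY}. They are described by the odd unimodular lattice
\[
T=U^2\perp\qf{-1}^2
\]
of signature $(2,4)$, its period domain and the associated moduli space:
\[
D(T)=\{z\in\PP(T\otimes\C)\mid \qf{z,z}=0,\ \qf{z,\bar z}>0\},\qquad \bM=D(T)/\operatorname{O}(T).
\]

A vector $v\in T$ is \emph{characteristic} if $\qf{v,t}\equiv\qf{t,t}\bmod 2$ for all $t\in T$, and \emph{ordinary} otherwise. For primitive $v$ of negative square put
\[
\Delta(v)=\begin{cases}-\frac12\qf{v,v}&\text{if $v$ is characteristic,}\\ -2\qf{v,v}&\text{if $v$ is ordinary.}\end{cases}
\]
The hyperplanes $v^\perp$ with $\Delta(v)=\Delta$ map onto a divisor $\cD_\Delta\subset\bM$. These are Hermann's divisors, denoted $D_\Delta$ in \cite[\S\S1.4, 2.3]{LPS}.

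Our aim is a simpler proof of the main results of Lombardo, Peters and Sch\"utt \cite[Theorems 3.4 and 3.7]{LPS}.

\begin{main}\label{A}
For a generic choice of the six lines,
\[
T(X)\cong T(2)=U(2)^2\perp A_1^2,\qquad \NS(X)\cong U\perp D_6^2\perp A_1^2 .
\]
\end{main}

This embeds $T(2)$ primitively in the K3 lattice, so the points of $D(T)$ are period points of marked K3 surfaces. Let $X_\Delta$ be a K3 surface whose period is a generic point over $\cD_\Delta$.

\begin{main}\label{B}
For $\Delta=1,2,4,6$ the lattices of $X_\Delta$ are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\Delta & T(X_\Delta) & \NS(X_\Delta)\\ \hline
1 & U(2)^2\perp\qf{-4} & U\perp D_4\perp D_8\perp A_3\\
2 & U(2)^2\perp A_1 & U\perp D_4^2\perp E_7\\
4 & U(2)\perp A_1^2\perp\qf{4} & U\perp D_6^2\perp A_3\\
6 & U(2)\perp A_1^2\perp\qf{6} & U\perp D_6^2\perp A_1\perp A_2
\end{array}
\]
\end{main}

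The introduction of \cite{LPS} adds a geometric description of $\cD_1$, which we prove in the following form.

\begin{main}\label{C}
Six lines in good position have their period point on $\cD_1$ if and only if they are tangent to a common conic. The dense Zariski-open subset $\cD_1-\cD_2$ of $\cD_1$ parametrizes these configurations and is isomorphic to the moduli space of curves of genus two.
\end{main}

We know of three earlier approaches. In \cite{MSY} the lattice $T(X)$ is computed from explicit topological cycles; see also \cite[\S2.3]{MT}. In \cite{LPS} two elliptic fibrations are constructed on $X$, and their fibers and sections are followed onto each divisor with the help of the height pairing. Finally, Kond\=o \cite[\S3.1]{Kon} obtains the generic lattices quickly by quoting Nikulin's theorem on the fixed curves of non-symplectic involutions \cite[Theorem 4.2.2]{Nik2}, together with the classification of $2$-elementary lattices. For the special divisors he refers to \cite{LPS}.

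Our argument is closest to Kond\=o's, in that it uses the covering involution, but it replaces Nikulin's theorem by a direct count. By Hilbert's Theorem~90 the invariant lattice is spanned by the obvious curves, so its discriminant group is $(\Z/2\Z)^6$. Its orthogonal complement has rank $6$ and is therefore a unimodular lattice with the form doubled. The signature forces this unimodular lattice to be odd, hence to be $T$. No parity invariant has to be computed. The special divisors then require no further geometry: each of the four cases comes down to one change of generators in a small finite group.

The ingredients themselves are known. The description of the invariant lattice by generators holds for general non-symplectic involutions (see \cite[\S4.2]{Ma}), and our proof of it is the classical argument for ambiguous classes in a quadratic extension. The use of Wall's theorem and the description of $T(X_\Delta)$ as an orthogonal complement come from \cite{LPS}.

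Theorems \ref{A} and \ref{B} are proved in \S\S\ref{sec:lat}--\ref{sec:K3}. Besides the basic theory of K3 surfaces \cite[Ch.~VIII]{BHPV}, these sections use only the general facts on lattices recalled in \S\ref{ss:facts}. The method covers every $\Delta$ (Remark~\ref{all}). In \S\ref{sec:special} we prove Theorem~\ref{C} and describe the line configurations for $\Delta=2,4,6$. We do not discuss the parts of \cite{LPS} on Abelian fourfolds and the Kuga--Satake construction.

\section*{Notation}

\begin{itemize}
\item $U$ is the hyperbolic plane, $\qf{n}$ is the rank one lattice with a generator of square $n$, and $S(n)$ is the lattice $S$ with its form multiplied by $n$. The root lattices $A_k,D_k,E_k$ are negative definite. The K3 lattice is $\Lambda=U^3\perp E_8^2$.
\item For an even lattice $S$, the discriminant group $\delta(S)=S^*/S$ carries the quadratic form $q_S$ with values in $\Q/2\Z$ and a bilinear form with values in $\Q/\Z$.
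\item The form on $T$ is written $\qf{x,y}$, and intersection products are written $x\cdot y$. Thus $x\cdot y=2\qf{x,y}$ on $T(2)\subset\Lambda$.
\item \emph{Generic} means outside a countable union of proper analytic subsets.
\end{itemize}

\section{The Lattice $T$ and Its Sublattices}\label{sec:lat}

\subsection{Classical Results}\label{ss:facts}

\begin{enumerate}
\item[(L1)] An even unimodular lattice of signature $(p,q)$ has $p\equiv q\bmod 8$. An odd indefinite unimodular lattice is determined by its signature \cite[Ch.~V]{Ser}.
\item[(L2)] If $S\subset\Lambda$ is primitive and non-degenerate, then the orthogonal projection $\Lambda\to S^*$ is onto, and $(\delta(S^\perp),q_{S^\perp})\cong(\delta(S),-q_S)$ \cite[\S1.6]{Nik1}.
\item[(L3)] An even indefinite lattice $S$ of rank at least $3$, such that $\delta(S)$ is generated by $\rank S-2$ elements, is determined by its signature and $q_S$ \cite[Cor.~1.13.3]{Nik1}.
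\item[(L4)] In a unimodular lattice of signature $(p,q)$ with $p,q\ge2$, two primitive vectors with the same square, both characteristic or both ordinary, differ by an isometry \cite{Wall}.
\end{enumerate}

\subsection{Orbits and Orthogonal Complements}

In the standard coordinates of $T$, a vector is characteristic exactly when $x_1,\dots,x_4$ are even and $x_5,x_6$ are odd. Its square is then $\equiv-2\bmod 8$. So $\Delta(v)\equiv1\bmod4$ for characteristic $v$, while $\Delta(v)$ is even for ordinary $v$. By (L4), $\Delta(v)$ determines the orbit of $v$.

For $\Delta\equiv 1\bmod 4$ let $L_\Delta$ be the lattice with Gram matrix $\left(\begin{smallmatrix}-2&1\\1&(\Delta-1)/2\end{smallmatrix}\right)$. Note that $L_1\cong U$.

\begin{lemma}\label{perp}
If $\Delta(v)=\Delta$, then
\[
v^\perp\cong\begin{cases}U\perp\qf{-1}^2\perp\qf{\Delta/2}&\text{for even }\Delta,\\
U\perp\qf{-2}\perp L_\Delta&\text{for odd }\Delta.\end{cases}
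\]
\end{lemma}

\begin{proof}
It suffices to treat one vector for each $\Delta$.

For $\Delta=2n$, let $P$ have basis $v,z$ with Gram matrix $\left(\begin{smallmatrix}-n&1\\1&0\end{smallmatrix}\right)$. By (L1), $T\cong U\perp\qf{-1}^2\perp P$. The vector $v$ is orthogonal to a vector of odd square, so it is ordinary and $\Delta(v)=2n$. Its complement in $P$ is spanned by $v+nz$, of square $n$.

For $\Delta=1-4m$, take $v=(0,0,2,2m,1,1)$. Then $v^\perp$ is spanned by the first copy of $U$ and the vectors $(0,0,0,0,1,-1)$, $(0,0,0,1,1,1)$, $(0,0,1,-m,0,0)$. These three have the Gram matrix of $\qf{-2}\perp L_\Delta$.
\end{proof}

Changing the sign on the summand $U$ fixes $v$ and exchanges the two components of $D(T)\cap v^\perp$. Hence $\cD_\Delta$ is irreducible.

\subsection{Complements in the K3 Lattice}

\begin{prop}\label{compl}
Let $S$ be one of the five lattices listed as transcendental lattices in Theorems~\ref{A} and~\ref{B}, and let $S'$ be the N\'eron--Severi lattice listed with it. For every primitive embedding $S\subset\Lambda$ we have $S^\perp\cong S'$.
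\end{prop}

\begin{proof}
The lattices $S^\perp$ and $S'$ are even and have the same signature, namely $(1,15)$ or $(1,16)$. The group $\delta(S^\perp)\cong\delta(S)$ needs at most six generators. By (L2) and (L3) it therefore suffices to show that $-q_S\cong q_{S'}$.

Write $[a/n]$ for the form on $\Z/n\Z$ with value $a/n$ on a generator. Write $u$ and $w$ for the forms on $(\Z/2\Z)^2$ whose two generators have product $\frac12$ and values $0,0$, respectively $1,1$. Then $-u=u$, and the standard discriminant forms are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
\qf{n}&U(2),\ D_8&D_4&D_6&E_7&A_2&A_3\\ \hline
[\frac1n]&u&w&[\frac12]^2&[\frac12]&[-\frac23]&[-\frac34]
\end{array}
\]
By (L1) we may replace $U(2)\perp A_1$ by $\qf2\perp\qf{-2}^2$. Doing so in the generic case and for $\Delta=4,6$, we obtain
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&-q_S&q_{S'}\\ \hline
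\text{generic}&[\frac12]^4\oplus[-\frac12]^2&[\frac12]^4\oplus[-\frac12]^2\\
\Delta=1&u^2\oplus[\frac14]&u\oplus w\oplus[-\frac34]\\
\Delta=2&u^2\oplus[\frac12]&w^2\oplus[\frac12]\\
\Delta=4&[\frac12]^3\oplus[-\frac12]\oplus[-\frac14]&[\frac12]^4\oplus[-\frac34]\\
\Delta=6&[\frac12]^3\oplus[-\frac12]\oplus[-\frac16]&[\frac12]^4\oplus[-\frac12]\oplus[-\frac23]
\end{array}
\]
The entries of the first row agree. The other four rows follow, in order, from the changes of generators below. Semicolons separate orthogonal summands, and $s=e+f$, $s'=e'+f'$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{isometry}&\text{old generators}&\text{new generators}\\ \hline
u\oplus[\frac14]\cong w\oplus[-\frac34]&e,f;\ g&e+2g,\ f+2g;\ g+s\\
u\oplus u\cong w\oplus w&e,f;\ e',f'&e+s',\ f+s';\ e'+s,\ f'+s\\
{}[-\frac12]\oplus[-\frac14]\cong[\frac12]\oplus[-\frac34]&x;\ g&x+2g;\ x+g\\
{}[-\frac16]\cong[\frac12]\oplus[-\frac23]&g&3g;\ 2g
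\end{array}
\]
In each line the new elements have the orders, values and products prescribed by the form on the right. That form is non-degenerate and the two groups have equal order, so the new elements generate.
\end{proof}

\section{Double Planes Branched in Six Lines}\label{sec:K3}

\subsection{The Covering Involution}

Let $\ell_1,\dots,\ell_6$ be in good position, and let $Y$ be the blow-up of $\PP^2$ in the fifteen points $P_{ij}=\ell_i\cap\ell_j$. Denote by $H$ the class of a line and by $E_{ij}$ the exceptional curves. The proper transforms of the $\ell_i$ are disjoint, and their sum $B$ has class $-2K_Y$. Our K3 surface is the double cover $\pi\colon X\to Y$ branched in $B$.

Let $\iota$ be the covering involution and $R_i\subset X$ the ramification curve over $\ell_i$. With $h=\pi^*H$ and $e_{ij}=\pi^*E_{ij}$ we have
\begin{equation}\label{Ri}
2R_i=h-\sum_{j\ne i}e_{ij}.
\end{equation}
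Let $N\subset H^2(X,\Z)\cong\Lambda$ be the primitive sublattice of $\iota$-invariant classes. It contains
\[
N_0=\pi^*\Pic(Y)=\qf2\perp\qf{-2}^{15}
\]
with finite index. So $N\subset\NS(X)$, and $N$ has signature $(1,15)$.

\begin{lemma}\label{inv}
The lattice $N$ is generated by $N_0$ and the $R_i$, and $\delta(N)\cong(\Z/2\Z)^6$.
\end{lemma}

\begin{proof}
Let $D$ be a divisor with class in $N$, and write $\iota^*D-D=\dv f$. The function $f\,\iota^*f$ has no zeros or poles, and after scaling $f$ it equals $1$. By Hilbert's Theorem~90, $f=g/\iota^*g$ for some rational function $g$. Then $D+\dv g$ is invariant as a divisor. It is therefore the sum of a pull-back from $Y$ and an integral combination of the $R_i$.

By \eqref{Ri} we have $2R_i\in N_0$. For $I\subset\{1,\dots,6\}$, the coefficient of $e_{ij}$ in $\sum_{k\in I}R_k$ is non-integral exactly when one of $i,j$ lies in $I$ and the other does not. Hence this sum lies in $N_0$ exactly when $I$ is empty or the whole set. It follows that
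\[
[N:N_0]=2^5,\qquad |\delta(N)|=2^{16}/2^{10}=2^6 .
\]
Finally $\delta(N)$ is killed by $2$, because $2N^*\subset 2N_0^*=N_0\subset N$.
\end{proof}

\begin{prop}\label{anti}
$N^\perp\cong T(2)$.
\end{prop}

\begin{proof}
The lattice $N^\perp$ has rank $6$, and $\delta(N^\perp)\cong(\Z/2\Z)^6$ by (L2). Hence its dual is $\frac12N^\perp$. This means that $N^\perp=L(2)$ for a unimodular lattice $L$. The signature of $L$ is $(2,4)$. By (L1), $L$ is odd and so is isometric to $T$.
\end{proof}

\subsection{The Generic Lattices; Proof of Theorem~\ref{A}}\label{ss:gen}

Let $\bX$ be the space of ordered six-tuples of lines in good position, up to projectivities. Normalizing the first four lines shows that $\bX$ is a connected manifold of dimension $4$. Over a small ball in $\bX$ we trivialize the cohomology of the surfaces $X$. The classes $h,e_{ij},R_i$ are then constant, and Proposition~\ref{anti} gives a period map from the ball to $D(T)$.

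This map is injective if the ball is small enough. Indeed, by the local Torelli theorem, two members with the same period are related by an isomorphism respecting the trivialization. This isomorphism preserves the linear system $|h|$, which defines $X\to\PP^2$. It also preserves each curve $R_i$, which is the only effective divisor in its class. So it induces a projectivity taking one six-tuple to the other.

Since $\dim D(T)=4$, the period map is locally biholomorphic. A generic period is thus orthogonal to no non-zero vector of $N^\perp$. For such $X$ we get $T(X)=N^\perp\cong T(2)$, and Proposition~\ref{compl} gives $\NS(X)$. \qed

\subsection{The Special Divisors; Proof of Theorem~\ref{B}}

The period of $X_\Delta$ is a generic point of $D(T)\cap v^\perp$ for some primitive $v\in T$ with $\Delta(v)=\Delta$. This set is open in a smooth quadric of $\PP(v^\perp\otimes\C)$, so its generic point lies on no rational hyperplane of that space. Hence
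\[
T(X_\Delta)=v^\perp(2).
\]
Lemma~\ref{perp} now gives the four transcendental lattices. For $\Delta=1$ use $L_1\cong U$, and for $\Delta=2$ use $\qf{-1}\perp\qf1\perp\qf{-1}\cong U\perp\qf{-1}$. Proposition~\ref{compl} gives the N\'eron--Severi lattices. \qed

\begin{rmk}\label{all}
The same argument determines both lattices for all $\Delta$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
&T(X_\Delta)&\NS(X_\Delta)\\ \hline
\Delta\text{ even}&U(2)\perp A_1^2\perp\qf{\Delta}&U\perp D_8\perp D_6\perp\qf{-\Delta}\\
\Delta\text{ odd}&U(2)\perp\qf{-4}\perp L_\Delta(2)&D_8\perp D_7\perp L_\Delta(-2)
\end{array}
\]
Here the discriminant forms are opposite summand by summand, since $q_{D_8}=u$, $q_{D_6}=[\frac12]^2$ and $q_{D_7}=[\frac14]$.
\end{rmk}

\section{Special Arrangements of the Lines}\label{sec:special}

To pass from periods back to configurations we use the global description of the period map. It was not used above.

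\begin{thm}[{\cite[Prop.~2.10.1]{MSY}}]\label{msy}
The period map induces an isomorphism
\[
\bX/(\mathfrak S_6\times\qf{*})\longrightarrow\bM-\cD_2 .
\]
Here $*$ is the association involution, whose fixed points are the six-tuples tangent to a conic.
\end{thm}

\subsection{Characteristic Vectors}

Put $R=\sum R_i=3h-\sum e_{ij}=-\pi^*K_Y$, and identify $N^\perp$ with $T(2)$. The next lemma rests on the classical congruence $a\cdot\iota^*a\equiv a\cdot R\bmod 2$, whose proof we include.

\begin{lemma}\label{char}
A vector $v\in N^\perp$ is characteristic in $T$ if and only if $v+R\in2\Lambda$.
\end{lemma}

\begin{proof}
The projection $a\mapsto\frac12(a-\iota^*a)$ maps $\Lambda$ onto $(N^\perp)^*=\frac12N^\perp$. So the elements of $N^\perp$ are the classes $t=a-\iota^*a$ with $a\in\Lambda$. For these, $\qf{v,t}=v\cdot a$, and adjunction on $Y$ gives
\[
\qf{t,t}\equiv a\cdot a+a\cdot\iota^*a=(\pi_*a)^2\equiv K_Y\cdot\pi_*a\equiv R\cdot a \pmod 2 .
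\]
The claim follows because $\Lambda$ is unimodular.
\end{proof}

\subsection{$\Delta=1$; Proof of Theorem~\ref{C}}

Consider the six vertices of the triangles $\ell_1\ell_2\ell_3$ and $\ell_4\ell_5\ell_6$. By good position, no three of them are collinear. A classical theorem says that \emph{the six lines touch a conic if and only if the six vertices lie on a conic}. We recall the proof.

Six points, no three collinear, lie on a conic exactly when the squares of representing vectors are linearly dependent. No coefficient of such a relation vanishes, since any five of the points impose independent conditions on conics. So the lines touch a conic exactly when some non-degenerate quadratic form is diagonal in both coordinate systems $(\ell_1,\ell_2,\ell_3)$ and $(\ell_4,\ell_5,\ell_6)$. The vertices represent the two dual bases, and inverting the form turns this condition into the corresponding one for the vertices.

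The conic through the vertices also occurs in \cite[\S3.6]{LPS}, where it is obtained from a section of an elliptic fibration. Here we use it directly. Put
\[
C=2H-E_{12}-E_{13}-E_{23}-E_{45}-E_{46}-E_{56},\qquad c=\pi^*C .
\]
Then $c\cdot c=-4$ and $c\cdot h=4$, and \eqref{Ri} gives
\[
R-c=2(R_1+R_2+R_3-h+e_{12}+e_{13}+e_{23}).
\]
By Lemma~\ref{char}, the period of $X$ lies on $\cD_1$ if and only if there is a class $v$ with
\begin{equation}\label{cond}
v\in N^\perp\cap\NS(X),\qquad v\cdot v=-4,\qquad v+c\in2\Lambda .
\end{equation}
Such a class is automatically primitive.

Suppose that $v$ satisfies \eqref{cond}. The divisor class $\frac12(c+v)$ has square $-2$ and positive degree on the nef class $h$, so it is effective by Riemann--Roch. Its push-forward to $Y$ is $C$. Hence there is a conic through the six vertices.

Conversely, such a conic is smooth, and it meets each $\ell_i$ transversally in two of the vertices and nowhere else. Its proper transform has class $C$ and is disjoint from $B$. It therefore splits on $X$ into two disjoint $(-2)$-curves $C',C''$ exchanged by $\iota$. Then $v=C'-C''$ satisfies \eqref{cond}, with $v+c=2C'$.

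This proves the first assertion. By Theorem~\ref{msy}, $\cD_1-\cD_2$ is then the space of unordered six-tuples of distinct tangents to a smooth conic, up to projectivities. It is non-empty, hence dense in $\cD_1$. Taking points of contact identifies it with the space of six-element subsets of $\PP^1$ modulo $\operatorname{PGL}_2$, which is the moduli space of curves of genus two. \qed

\subsection{$\Delta=2,4,6$}

The following descriptions are not needed for Theorems \ref{A}--\ref{C}. Those for $\Delta=2$ and $\Delta=4$ are the ones in \cite{LPS}.

If a smooth rational curve $C\subset Y$ splits on $X$ as $C'+C''$, then $v=C'-C''$ lies in $N^\perp\cap\NS(X)$ and
\[
v\cdot v=-8-2C^2,\qquad v\equiv\pi^*C\bmod2\Lambda .
\]

\paragraph{$\Delta=4$.}
Suppose that $P_{12},P_{34},P_{56}$ lie on a line. Its proper transform $C$ is a $(-2)$-curve disjoint from $B$, so it splits and $\qf{v,v}=-2$. In $R-\pi^*C$ twelve of the $e_{ij}$ have odd coefficient. By Lemma~\ref{inv}, an element of $2N$ has at most $3\cdot3=9$ such coefficients. Since $N\cap2\Lambda=2N$, Lemma~\ref{char} shows that $v$ is ordinary. Thus $\Delta(v)=4$.

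\paragraph{$\Delta=6$.}
Suppose that the conic through $P_{12},P_{23},P_{34},P_{45},P_{15}$ is tangent to $\ell_6$. Its proper transform $C$ is a $(-1)$-curve which meets $B$ only at the point of tangency. So it splits, $\qf{v,v}=-3$ and $\Delta(v)=6$. For lines tangent to a common conic this is Humbert's condition for discriminant $5$; see for instance \cite{Sre}. In \cite{LPS} the divisor is described by a nodal cubic instead.

\medskip
Each of these two conditions defines a closed hypersurface of $\bX$. By Theorem~\ref{msy} and the irreducibility of $\cD_\Delta$, its image is all of $\cD_\Delta-\cD_2$.

\paragraph{$\Delta=2$.}
Let $\ell_4,\ell_5,\ell_6$ become concurrent, with no other triple point. The limiting double plane has only rational double points. By simultaneous resolution, its minimal resolution is a limit of the marked surfaces $X$, and so it has a period point in $\bM$. The configurations leave every compact subset of $\bX$, so by Theorem~\ref{msy} this point lies on $\cD_2$. Configurations with one triple point have three moduli, and the injectivity argument of \S\ref{ss:gen} applies to them unchanged. Their periods therefore fill an open subset of $\cD_2$.

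\end{document}
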